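\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ms}{\mathcal{M}^{*}_{\hat A}}
\newcommand{\Mo}{\mathcal{M}^{\circ}_{\hat A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\cut}{\mathfrak{c}}
\newcommand{\cc}{\text{\c{c}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad\ignorespaces}

\title[Global topology of moduli spaces of punctured spheres]{The global topology of the moduli spaces of pseudoholomorphic punctured spheres in $\R\times(S^1\times S^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

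\begin{document}

\begin{abstract}
Taubes stratified the moduli spaces of pseudoholomorphic, multiply punctured spheres in $\R\times(S^1\times S^2)$ and parametrized the strata. This article describes these moduli spaces as a whole. Each is identified with a space of surfaces transverse to the Reeb flow, and its components are determined. When the relevant concave side ends have distinct angles, the space of labeled spheres transverse to the two polar cylinders is homotopy equivalent to a torus times an explicit union of faces of the real blow-up of $\overline{M}_{0,N}$. In particular, the moduli spaces need not be aspherical.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the global topology of the moduli spaces of pseudoholomorphic, multiply punctured spheres in $\R\times Y$, where $Y=S^1\times S^2$. Let $s$ be the coordinate on $\R$, let $t$ be the angle on $S^1$, and let $(\theta,\varphi)$ be spherical coordinates. Put $x=(t,\varphi)\in\T=(\R/2\pi\Z)^2$. The contact form $\alpha=-(1-3\cos^2\theta)\,dt-\sqrt6\cos\theta\sin^2\theta\,d\varphi$ has Reeb direction
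\[
R(\theta)=(1-3\cos^2\theta)\,\partial_t+\sqrt6\cos\theta\,\partial_\varphi .
\]
The almost complex structure is orthogonal for the product metric, and is given by
\begin{equation}\label{J}
J\partial_s=\frac{R(\theta)}{(1+3\cos^4\theta)^{1/2}},\qquad
J\partial_\theta=\frac{-\sqrt6\cos\theta\sin^2\theta\,\partial_t+(1-3\cos^2\theta)\,\partial_\varphi}{\sin\theta\,(1+3\cos^4\theta)^{1/2}} .
\end{equation}

This geometry models the neighborhood of a vanishing circle of a self-dual harmonic 2--form. Taubes studied its pseudoholomorphic spheres in three articles. The first \cite{T1} treats disks, cylinders and some thrice punctured spheres. The second \cite{T2} proves that the moduli spaces are manifolds and says which are non-empty. The third \cite{T3} gives parametrizations. Its Theorem~1.2 identifies the entire moduli space when a certain integer $n$, recalled below, equals 2. For larger $n$ the space is stratified, and Theorem~6.2 and Proposition~8.1 there parametrize one stratum at a time. Section~9 of \cite{T3} indicates, mostly without proofs, how strata of small codimension meet. To my knowledge, neither the components nor the homotopy types have been determined in general for $n>2$.

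The three theorems below place no restriction on $n$. The first assembles the strata into a single parametrization, the second classifies the components, and the third gives the homotopy type. Taubes' description of the individual strata is an input to all three.

\subsection{The setting}

Write $\wedge$ for the determinant on $\R^2$, and set $\alpha_Q(\theta)=R(\theta)\wedge Q$ for $Q\in\Z^2$. On $(0,\pi)$ one has $R\wedge R'<0$ and $d\alpha=\sqrt6\sin\theta\,d\theta\wedge(R\wedge dx)$. In particular, the zeros of $\alpha_Q$ are simple when $Q\ne0$.

Fix an asymptotic data set $\hat A$ as in \cite[Section 1.1]{T3}. It lists a 4--tuple $(\delta,\varepsilon,P)$ for each end, and it gives the intersection numbers $\cc_+$ and $\cc_-$ with the \emph{polar cylinders} $\theta=0$ and $\theta=\pi$. On the end, $s\to\varepsilon\infty$. The limit of $\theta$ is $0$ if $\delta=1$ and $\pi$ if $\delta=-1$. If $\delta=0$, it is the angle where $R$ is a positive multiple of $P\in\Z^2$.

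It is convenient to recast $\hat A$ as a list of \emph{special points} $i=1,\dots,N$, each with an angle $\theta_i$ and a class $Q_i$. An end contributes its limiting angle and the class $-\varepsilon P$. There are also $\cc_+$ points with angle $0$ and class $(0,-1)$, and $\cc_-$ points with angle $\pi$ and class $(0,1)$. Thus $Q_i$ is the class in $H_1(\T)$ of a small positive loop around the point, and $\sum Q_i=0$. For a set $B$ of special points, put $Q_B=\sum_{i\in B}Q_i$.

Call the ends of type $(0,+,P)$ \emph{pinned}, and all other special points \emph{free}. The integer $n$ is the number of free points. Assume throughout that $N\ge3$ and that the $\theta_i$ are not all equal. This excludes only disks and cylinders.

As in \cite[Section 1.3]{T3}, $\Ms$ denotes the moduli space of pseudoholomorphic punctured spheres with data $\hat A$, multiple covers included. Two curves are close if a diffeomorphism of small dilatation makes them uniformly close. This space is an orbifold, and the somewhere injective curves form the open subset $\M_{\hat A}$.

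\subsection{A parametrization of the whole moduli space}

Fix an oriented 2--sphere $S$ and a subset $E$ with one point for each end. A \emph{transverse sphere} is a continuous map $f\colon S-E\to Y$ with the following properties.
\begin{enumerate}
\item[(S1)] Near each point, $f$ composes with the projection along Reeb trajectories to give a branched cover that preserves orientation. Here the local space of trajectories is oriented by $d\alpha$.
\item[(S2)] The function $\theta\circ f$ extends continuously to $S$, and it equals $0$ or $\pi$ at only finitely many points. The angles and classes of the ends, and the intersection numbers with the polar circles, are those of $\hat A$.
\item[(S3)] At an end with $0<\theta_i<\pi$, the function $R(\theta_i)\wedge x$ converges as the end is approached within the level set $\theta=\theta_i$. (This function has a single-valued real lift near the end.)
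\end{enumerate}
Let $\Sp$ be the space of such maps, with locally uniform convergence of $f$ and uniform convergence of $\theta\circ f$. Its definition does not involve $J$. The projection to $Y$ of a curve in $\Ms$, parametrized by a homeomorphism from $S$, lies in $\Sp$; see \cite[Section 2]{T3}. Call such elements \emph{holomorphic}.

Given a continuous function $w$ on $S-E$, let $f^w\in\Sp$ be obtained by replacing $x$ with $x+wR(\theta)$. This operation is called \emph{sliding}. Fix a non-zero bump function $\beta\ge0$ supported strictly between two consecutive angles of $\hat A$. By (S1), the form $\beta(\theta)\,d\alpha$ pulls back to a positive, compactly supported measure $\nu_f$ on $S-E$, and sliding does not change it. Write $f\sim f'$ if $f'\circ h=f^w$, where $\int w\,d\nu_f=0$ and $h$ is an orientation preserving homeomorphism of $S$ that respects the 4--tuples on $E$.

\begin{theorem}\label{thmA}
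For each $f\in\Sp$ there is a unique $w_f$ such that $f^{w_f}$ is holomorphic and $\int w_f\,d\nu_f=0$. It depends continuously on $f$, and the assignment $f\mapsto f^{w_f}$ induces a homeomorphism
\[
\R\times(\Sp/{\sim})\;\cong\;\Ms .
\]
\end{theorem}

\subsection{The components}

Let $c$ be the angle of a pinned end. Say that a non-empty set $B$ of special points with angles less than $c$ is \emph{positive up to $c$} if no pinned end in $B$ has the smallest angle in $B$, and
\begin{equation}\label{pos}
\sum_{i\in B,\ \theta_i<\theta}\alpha_{Q_i}(\theta)>0\qquad\text{for}\quad \min_{i\in B}\theta_i<\theta\le c .
\end{equation}
Define \emph{positive down to $c$} by reversing the order on angles and the signs of the $Q_i$. The angle $c$ is \emph{loose from below} if $\{i:\theta_i<c\}$ is a disjoint union of two sets that are positive up to $c$. \emph{Loose from above} is defined likewise. If $c$ is neither, it is \emph{rigid}.

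\begin{theorem}\label{thmB}
Suppose that $\Ms$ is non-empty. Its components are in 1--1 correspondence with the ways to choose, for each rigid angle, a cyclic arrangement of the 4--tuples of the pinned ends at that angle. In particular, $\Ms$ is connected unless three pinned ends share a rigid angle.
\end{theorem}

If $n=2$, every angle is rigid, and this is the count in \cite{T3}. For an example with $n=3$, take pinned ends with $P=(1,0),(2,0),(3,0)$ and ends $(0,-,P)$ with $P=(1,3),(1,4),(4,-7)$. The moduli space is connected. If $(1,3)$ and $(1,4)$ are replaced by their sum, it has two components.

\subsection{The homotopy type}

If $i$ is free, then $\theta_i$ attracts nearby angles under the flow of $-\alpha_{Q_i}(\theta)\partial_\theta$. Let $\Omega_i\subset(0,\pi)$ be the open interval of angles that flow to $\theta_i$. If $i$ is pinned, set $\Omega_i=\{\theta_i\}$.

Let $T$ be a tree with legs $1,\dots,N$ whose vertices have valence at least three. A \emph{flow} on $T$ assigns an angle $\theta_v\in(0,\pi)$ to each vertex, subject to two conditions.
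\begin{itemize}
\item If leg $i$ is attached to $v$, then $\theta_v\in\Omega_i$.
\item If an edge joins $v$ to $v'$, and $B$ is the set of legs on the side of $v'$, then the flow of $-\alpha_{Q_B}\partial_\theta$ carries $\theta_v$ to $\theta_{v'}$ in a finite, non-negative time.
\end{itemize}
Call $T$ \emph{admissible} if it has a flow.

Let $X_N$ be the real oriented blow-up of the Deligne--Mumford space $\overline M_{0,N}$ along its boundary. It is a compact manifold with corners, and its open faces are indexed by the trees $T$. Let $K_{\hat A}$ be the union of the faces with admissible $T$. This set is closed because time zero is allowed.

Finally, let $\Mo$ be the manifold of curves in $\Ms$ that are transverse to the polar cylinders and have their $N$ special points labeled. Its quotient by the finite group of relabelings is open and dense in $\Ms$. It is all of $\Ms$ if $\cc_\pm\le1$.

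\begin{theorem}\label{thmC}
If the pinned ends have distinct angles, then $\Mo$ is homotopy equivalent to $\T\times K_{\hat A}$.
\end{theorem}

When $n=2$, at most one tree is admissible, and its face is a torus. For larger $n$ the answer can be very different.

\begin{corollary}\label{cor}
\textup{(a)} If there is at most one pinned end and $\bigcap_i\Omega_i\neq\emptyset$, then $\Mo\simeq\T\times M_{0,N}$.

\textup{(b)} Let $\hat A$ have $\cc_\pm=0$, ends $(0,-,P)$ with $P=(1,3),(1,4),(1,5),(1,-12)$, and ends $(0,+,P)$ with $P=(2,1),(2,-1)$. Then $\pi_2(\M_{\hat A})\ne0$.
\end{corollary}

Part (a) holds because the one-vertex tree is admissible.

Two limitations should be kept in mind. Theorem~\ref{thmA} gives a homeomorphism and says nothing about smooth structures. Also, while Theorems~\ref{thmA} and~\ref{thmB} allow pinned ends with equal angles and tangencies to the polar cylinders, I have no model like $K_{\hat A}$ that covers these cases.

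\subsection{The remaining sections, and the sources of the methods}

Section~2 describes the level sets of a transverse sphere and states what is used from \cite{T2,T3}. Sections~3, 4 and~5 prove the three theorems. Section~6 proves Corollary~\ref{cor}(b).

The use of the level sets of $\theta$ is due to Taubes, who also deforms model surfaces to pseudoholomorphic ones in \cite{T2}. Wendl \cite{We} and Abbas \cite{Ab} make such deformations for the pages of open books. Parker \cite{Pa} classifies genus zero curves in $\R\times T^3$ by graphs, for a degenerate almost complex structure; see also Hutchings--Sullivan \cite{HS}. The flows above are one-dimensional versions of the gradient trees of Fukaya--Oh \cite{FO}. The folding in Section~4 is patterned on Stallings \cite{St}. Lemma~\ref{pde} is a non-linear substitute for the harmonic functions of Giddings--Wolpert \cite{GW}. Section~6 rests on the known failure of asphericity for generic sections of arrangements \cite{Ra,DP,Yo}.

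\section{Preliminary material}

\subsection{The level sets of a transverse sphere}

Let $f\in\Sp$, and write $\theta$ for $\theta\circ f$. Let $P\subset S$ now denote the finite set of ends and of points where $\theta\in\{0,\pi\}$. Lift $x$ to $\R^2$ on the universal cover of $S-P$, and put
\[
U=R(\theta)\wedge x .
\]
The pair $(\theta,U)$ gives coordinates on the space of Reeb trajectories, so it is unchanged by sliding. A loop of class $Q$ adds $2\pi\alpha_Q(\theta)$ to $U$.

Orient the level arcs of $\theta$ as boundaries of the sublevel sets. Off $P$, condition (S1) says that $\theta$ is locally $\operatorname{Re}z^m$ plus a constant in a topological coordinate $z$, and that $U$ increases strictly along level arcs. Call the increase of $U$ the \emph{length} of the arc.

\begin{lemma}\label{levels}
The map $f$ has finitely many branch points, and each level set of $\theta$ in $S$ is a finite graph. Removing the level components that contain a branch point or a point of $P$ leaves finitely many cylinders. If the level circles of such a cylinder have class $Q$, then $\alpha_Q>0$ on it, and $(\theta,v)$ with $v=U/\alpha_Q$ identifies it with $(a,b)\times\R/2\pi\Z$. Each end of the cylinder is either a single point of $P$ that is not pinned, or a cycle of arcs of total length $2\pi\alpha_Q>0$.
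\end{lemma}

\begin{proof}
There are no local extrema off $P$, so each component of $\{\theta\ne c\}$ meets $P$. Take four consecutive sectors at a branch point of level $c$. By the Jordan curve theorem, two of the same sign lie in different components of $\{\theta\neq c\}$. If the same two components meet at $k$ branch points, then together they separate $k$ components of the opposite sign. So the level has finitely many branch points.

In a small punctured disk about a point of $P$, the level is therefore a 1--manifold. It forms no loop through the point, since such a loop would enclose an extremum. So the level is a finite graph. A component with a branch point has at least three complementary regions, each meeting $P$. There are at most $|P|-2$ disjoint connected sets of this sort.

On what remains, $\theta$ is a topological submersion with circles as fibers, and $U$ increases by $2\pi\alpha_Q$ around each. This gives the coordinates $(\theta,v)$. By (S3), consecutive arcs on the boundary of a cylinder occupy adjacent intervals of values of $U$, which gives the total length. A small level circle around a pinned end would have $\alpha_Q<0$.
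\end{proof}

The cylinders are the edges of a tree whose vertices are the removed level graphs. With its labels, this is a graph of the sort defined in \cite[Section 6.1]{T3}. Call it the \emph{graph of $f$}. Two elementary facts are used later.

\step{Convexity} Two transverse spheres with the same $\theta$ and the same classes at $P$ are joined by a path in $\Sp$. Indeed, their maps $x$ differ by an $\R^2$--valued function, and linear interpolation preserves (S1)--(S3).

\step{Realization} Let $\theta$ be a function whose level sets, with prescribed classes, are as in Lemma~\ref{levels}. Suppose that its arcs can be given positive lengths with the stated sums. Then $\theta$ comes from a transverse sphere. To see this, take any $x$ in the required homotopy class and add $uV(\theta)$, where $R\wedge V=1$. This adds $u$ to $U$. The boundary cycles of the cylinders generate the homology of each level graph, so $u$ can be chosen there to give the prescribed lengths. Extend across each cylinder by interpolating $v$, taking $x=Qv$ near an end that is a single point.

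\subsection{What is taken from Taubes' articles}

\begin{enumerate}
\item[(T1)] (\cite[Proposition 5.1 and the start of Section 9]{T3}) There is a dense set of curves in $\Ms$ with the following properties. They are transverse to the polar cylinders. The critical points of $\theta$ off $P$ are non-degenerate, with distinct values that differ from the $\theta_i$. Free points are local extrema of $\theta$, and each pinned end has two incident level arcs.

\item[(T2)] (\cite[Lemma 4.1 and its proof]{T3}) Suppose that $f$ and $f^w$ are both holomorphic, and that $w$ vanishes at a point of $S-P$ that is not a branch point. Then $w\equiv0$, and the two curves differ by a translation in $s$. The coordinates $(\theta,v)$ supply the compatible parametrizations required there, and $w$ is the function called $\hat w$.

\item[(T3)] (\cite[Proposition 8.2, Theorems 6.2 and 6.3, Section 6.3]{T3}) Every graph as above is the graph of a curve. On each cylinder write $x=Qv+w_eR$, the lift of $x$ being continued along paths from one level graph to the next. With a suitable choice of the curve, the lift and the paths, the following can be prescribed independently:
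\begin{itemize}
\item the lengths of the arcs, subject to positivity and the boundary sums;
\item the real value of $v$ at a distinguished vertex of each level graph that is not a point;
\item the sum of the integrals $\int w_e\,\alpha_Q\,dv$ over a certain non-empty finite set of level circles.
\end{itemize}

\item[(T4)] (\cite[Proposition 3.7]{T2}, as applied in \cite[Section 7.4]{T3}) Any sequence in $\Ms$ has a subsequence whose images converge, in the Hausdorff sense on compact sets, to a finite union of irreducible pseudoholomorphic punctured spheres. Such a union has finitely many singular points \cite[Section 2]{T1}.
\end{enumerate}

There is also a supply of explicit curves. For $Q\ne0$, the commuting vector fields $Q$ and $JQ$ span a pseudoholomorphic foliation. Consider a level where $\alpha_Q\ne0$, taking $Q=(0,1)$ if the level is polar. By \eqref{J}, the leaves near this level are the fibers of a map
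\begin{equation}\label{Pi}
\Pi_Q=(s-\sigma_Q(\theta),\;Q\wedge x)
\end{equation}
to $\R\times\R/2\pi\Z$. By positivity of intersections, $\Pi_Q$ is open or constant on any connected pseudoholomorphic curve.

For $f\in\Sp$, let $L(f)$ be the set of $w$ such that $f^w$ is holomorphic.

\begin{lemma}\label{leaf}
Two distinct elements of $L(f)$ differ everywhere off $P$ and the branch points, so $L(f)$ is totally ordered. There is a finite union $\Lambda$ of level circles such that $w\mapsto\int_\Lambda w\,dU$ is an increasing bijection $L(f)\to\R$.
\end{lemma}

\begin{proof}
The first assertion is (T2). For the second, apply (T3) to the graph of $f$. Take the first two sets of parameters from $f$, and let the third be arbitrary. Matching the coordinates $(\theta,v)$ gives a homeomorphism from $S$ to the resulting curve. It preserves $\theta$, $U$ and the classes of loops. The two lifts of $x$ thus differ by $wR$ with $w$ single-valued. At a polar point that is not an end, $w$ is continuous because $t$ is continuous and $dt(R)=-2$. The third parameter is $\int_\Lambda w\,dU$ plus a constant.

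If the graph is a single edge of class $Q$, use instead the leaves of the foliation spanned by $Q$ and $JQ$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

The issue is continuity where the graph changes. This is dealt with first, and $w$ is normalized afterwards. Call $z\in S-P$ \emph{ordinary} for $f$ if it is not a branch point and $R(\theta(z))$ has irrational slope. Ordinary points are dense and have full $\nu_f$--measure.

\subsection{Why a bound at one point gives convergence}

\begin{proposition}\label{conv}
Let $f_k\to f$ in $\Sp$, and let $w_k\in L(f_k)$. Suppose that $w_k(z_k)$ is bounded, where $z_k$ converges to an ordinary point $z$ of $f$. Let $u_k=(s_k,f_k^{w_k})$ be the pseudoholomorphic lift with $s_k(z_k)=0$. Then a subsequence of $(s_k,w_k)$ converges locally uniformly on $S-E$ to a pair $(s,w)$. The map $u=(s,f^w)$ is pseudoholomorphic, and $[u_k]\to[u]$ in $\Ms$.
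\end{proposition}

\begin{proof}
Let $V$ be the limit given by (T4). Let $V^\circ$ be the set of smooth points of $V$ where $0<\theta<\pi$ and $V$ is transverse to the span of $\partial_s$ and $R$. It contains all but finitely many points of each component that is not $\R$--invariant.

\step{Step 1} The graphs of the functions $(s_k,w_k)$ accumulate only on the closed set
\[
Z=\{(p,s,w)\in(S-E)\times\R^2:\ (s,f^w(p))\in V\}.
\]
Consider a point of $Z$ that maps to $V^\circ$. It has a product neighborhood $D\times\Delta$ of disks in which $Z$ is the graph of a continuous function on $D$, and with $\overline D\times\partial\Delta$ disjoint from $Z$. For large $k$ the graph of $(s_k,w_k)$ also misses $\overline D\times\partial\Delta$. As $D$ is connected, this proves the following.
\begin{itemize}
\item[$(*)$] If the graph of $(s_k,w_k)$ meets $D\times\Delta$ for all large $k$, then $(s_k,w_k)$ converges uniformly on $D$ to the function whose graph is $Z$.
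\end{itemize}

No $\R$--invariant component of $V$ has angle $\theta(z)$, so the fiber of $Z$ over $z$ is discrete. The same trapping argument therefore bounds a subsequence of $(s_k,w_k)$ on a neighborhood of $z$. Over a generic point $z'$ of this neighborhood, the points of $Z$ within that bound all map to $V^\circ$. Pass to a subsequence that converges at $z'$. Let $G$ be the open set where it converges locally uniformly. Then $z'\in G$ by $(*)$.

\step{Step 2} This step proves that $S-G$ is finite. Cut $S$, and the model curves of the components of $V$ that are not $\R$--invariant, along a common finite set of levels. Include $0$, $\pi$, all angles of ends and all critical values.

Suppose that a cylinder $C\subset S$ contains a point of $G$ whose limit lies in $V^\circ$, on a cylinder $C'$. Choose lifts of $x$ that differ there by $wR$. Then $(\theta,U)$ identifies the universal covers of $C$ and $C'$ with the same strip. This defines a continuous pair $(s,w)$ on the cover of $C$ such that $(s,f^w)$ parametrizes $C'$. It maps to $V^\circ$ off a discrete set. By $(*)$, the set where this pair is the locally uniform limit of $(s_k,w_k)$ is both open and closed in the complement of that discrete set.

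The pair therefore descends to $C$ and gives a finite covering $C\to C'$. In particular $C-G$ is finite, and the class $Q$ of $C$ is a positive multiple of that of $C'$.

If an end of $C$ is a cycle of arcs, then $\alpha_Q>0$ there, and so the corresponding end of $C'$ is also such a cycle. In the coordinates $(\theta,U)$, the pair $(s,w)$ extends continuously to all but finitely many points of the cycle, with image in $V^\circ$. These points lie in $G$ by $(*)$. So the hypothesis on $C$ holds for each cylinder that shares an arc with $C$, and hence for all cylinders.

\step{Step 3} The coverings $C\to C'$ are linear in the coordinate $v$, and they agree along arcs. They define a continuous map from $S$ to the compactified model curve of one component of $V$. This map is a local homeomorphism off a finite set, so it is a branched cover. Pull back the complex structure to get a pseudoholomorphic punctured sphere $u$.

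Off a finite set, $u$ projects to $f^w$. So $u$ and $f$ have the same $\theta$, and small loops have the same classes. A point with $0<\theta<\pi$ is an end exactly when its class is non-zero. A polar point is an end exactly when the first entry of its class is non-zero. In both cases the angle and the class determine the 4--tuple. Thus the ends of $u$ form the set $E$, and $[u]\in\Ms$. As in Lemma~\ref{leaf}, $w$ extends continuously to $S-E$.

\step{Step 4} Let $D$ be a small disk about a point of $S-E$ that is not in $G$. Choose a map $\Pi_Q$ that is defined at the level of this point. Lift $\Pi_Q\circ u_k$ to $\R^2$ on $D$. It is open or constant, so its image lies in the convex hull of the image of $\partial D$. On $\partial D$ it converges to $\Pi_Q\circ u$, whose oscillation on $D$ is small. By \eqref{Pi}, the pair $(s_k,w_k)$ is determined by $f_k$ and this lift. Shrinking $D$ now shows that the convergence is locally uniform on all of $S-E$.

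\step{Step 5} It remains to prove convergence in $\Ms$. Let $h_k,h\colon S\to\CP$ uniformize $u_k$ and $u$, normalized at three points. Let $\psi$ be a bounded positive function with $\psi'<0$. By Stokes' theorem, the $u_k$ have bounded area for the metric $d(\psi(s)\alpha)(\cdot,J\cdot)$.

By the length--area inequality, each point of $\CP$ is surrounded by a small circle with short image. Since $u_k\to u$ and $u$ is finite to one, the preimage of this circle under $h_k$ has small diameter. So the maps $h_k^{-1}$ are equicontinuous. If $m$ is a limit, then $u_k\circ h_k^{-1}\to u\circ m$ locally uniformly off $m^{-1}(E)$. The convergence is smooth by elliptic regularity. Thus $h\circ m$ is holomorphic off the preimage of a finite set, and so everywhere by Rad\'o's theorem. It has degree one and fixes three points, so it is the identity. This gives smooth convergence on compact sets.

Now let $D$ be a small disk about the end $i$. The angle $\theta$ converges uniformly on $D$. Suppose that $0<\theta_i<\pi$. The function $Q_i\wedge x$ on $u_k$ has a real lift on $D$ with a limit at the puncture. It takes no value outside its range on $\partial D$. Otherwise it would have a closed regular level curve, and $d(Q_i\wedge x)\circ J$ would be nowhere zero along that curve. But near the level $\theta_i$, this form is a non-vanishing multiple of $d\theta+a(\theta)\,ds$ for some function $a$. It is therefore a non-vanishing multiple of an exact form, a contradiction.

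So in all cases the end of $u_k$ is uniformly close to the $\R$--invariant cylinder to which $u$ is asymptotic. The construction in \cite[Section 5.3, Step 4]{T3} then extends the identification of the compact parts over the ends, with small displacement and small dilatation.
\end{proof}

\subsection{The normalization}

Fix $f$ and an ordinary point $z$. By Lemma~\ref{leaf}, $w(z)$ is a strictly increasing function of $r=\int_\Lambda w\,dU$ on $L(f)$. By Proposition~\ref{conv} with $f_k=f$, any sequence with $w(z)$ bounded has a subsequence that converges in $L(f)$. So $w(z)$ is continuous in $r$ and tends to $\pm\infty$ with $r$. By monotone convergence, the same holds for $\int w\,d\nu_f$. This gives the existence and uniqueness of $w_f$.

Let $f_k\to f$. Then $\nu_{f_k}\to\nu_f$ weakly, because local degrees are stable under uniform convergence. Choose points $z_k\to z$ that are ordinary for $f_k$, and take $w_k^\pm\in L(f_k)$ with $w_k^\pm(z_k)=w_f(z)\pm1$. Along a subsequence these converge to elements of $L(f)$, one with positive integral and one with negative integral. So $w_k^-\le w_{f_k}\le w_k^+$ for large $k$. Proposition~\ref{conv} now applies to $w_{f_k}$. Any limit has integral zero and thus equals $w_f$.

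This proves that $w_f$ is continuous in $f$, as is the resulting map $\Sp\to\Ms/\R$. By uniqueness, the fibers of this map are the equivalence classes. It is a quotient map, since any convergent sequence in $\Ms$ can be parametrized so as to converge in $\Sp$. Finally, the function $\int s\,d\nu_f$ splits $\Ms$ as $\R\times(\Ms/\R)$. This proves Theorem~\ref{thmA}.

\section{Proof of Theorem \ref{thmB}}

By Theorem~\ref{thmA}, each transverse sphere determines a component of $\Ms$, and this component is a locally constant function on $\Sp$. By convexity, it depends only on the graph.

\subsection{The invariant}

Let $c$ be the angle of a pinned end, and let $B$ be the set of special points in one component of $\{\theta<c\}$, counted with multiplicity. The sum in \eqref{pos} is $1/2\pi$ times the length of the corresponding level in this component. At $\theta=c$ it is $1/2\pi$ times the length of the boundary. Also, a pinned end is never a local minimum. So $B$ is positive up to $c$, and so is any union of such sets. The same applies above $c$.

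If $c$ is rigid, it follows that $\{\theta<c\}$ and $\{\theta>c\}$ are both connected. Apart from isolated points, the level $c$ is then one embedded circle, and it contains all pinned ends of angle $c$. Their cyclic order on this circle is locally constant on $\Sp$. This defines the correspondence in the theorem.

\subsection{Two moves}

Label all special points. By (T1), it suffices to consider \emph{simple} graphs, which have three sorts of vertices. The leaves are the free points. Each bivalent vertex carries a cyclically ordered set of pinned ends. Each trivalent vertex is either a \emph{merge}, with two lower edges, or a \emph{split}, with two upper edges.

A branch value of $(\theta,U)$ can be moved slightly by changing $f$ in a disk. So the angle of a trivalent vertex can be varied without changing the component, as long as the conditions $\alpha_Q>0$ persist. This is automatic when a merge is lowered along its lower edges, since the class of its upper edge is their sum. The following moves, and their mirror images, also preserve the component.

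\step{Move 1} A merge can be lowered through a multivalent vertex $o$ at the bottom of one of its lower edges. It can continue along any chosen lower edge of $o$.

To see this, attach the circle of the merge's other lower edge to a point on an arc of the level graph of $o$. Choose an arc that borders both the edge from the merge and the chosen lower edge. The arc lengths are inherited, so the result is realized by a transverse sphere. Raising and lowering the new branch value gives the two graphs.

If both lower edges end at bivalent vertices with the same angle, the two are treated together. The two cyclic orders are then opened at arbitrarily chosen arcs and concatenated.

\step{Move 2} Suppose that a free end with $0<\theta_i<\pi$ is joined by a short edge to a merge just above $\theta_i$. Suppose also that the other two edges of the merge lie on a path that crosses the level $\theta_i$. The end can instead be joined to this path at a split just below $\theta_i$.

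To see this, consider on a small punctured disk the harmonic map
\[
H_b=-Q_i\log|z|+(b+\operatorname{Re}z)R'(\theta_i).
\]
Define $\theta$ and $x$ by $H_b=rR(\theta)$ with $r>0$, and $dx=-{*dH_b}$. Then $R\wedge dx$ is a positive multiple of $*d\theta$, so (S1) holds. For $b=0$ the end has two level arcs. For small $b>0$ it is a local minimum, and for small $b<0$ it is a local maximum.

Now realize the graph in which the end lies on the level circle of the path. Matching $(\theta,U)$ on its two sectors identifies its germ with the $b=0$ model, up to sliding and translation. Varying $b$, with a cut-off away from the puncture, gives the two graphs.

\subsection{Reduction to a standard graph}

Let $\Theta$ be the finite set consisting of $0$, $\pi$ and the zeros of all $\alpha_{Q_B}$ with $Q_B\neq0$. It contains every $\theta_i$. Fix a small $\epsilon$, and call the angles $\sigma\pm\epsilon$ with $\sigma\in\Theta$ \emph{test levels}.

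Suppose that a simple graph meets a test level more than once. Choose two of these points whose connecting path does not otherwise meet the level. Say that the path lies above it. The highest vertex of the path is a merge. Lower it along the path using Move~1, and repeat with the new highest vertex. Each such move reduces the number of vertices on the path. Eventually a merge passes below the test level.

This reduces the number of points on that test level and increases it on no other. So the graph can be assumed to meet each test level at most once.

The graph now has a monotone main line, and all branching occurs within $\epsilon$ of $\Theta$. At the two extreme angles it has a tree of merges and a tree of splits. A side branch near an intermediate angle $\sigma$ has all of its classes parallel to $R(\sigma)$. It can therefore reach the level $\sigma$ only at its leaves, and so it is a tree of merges or a tree of splits with no pinned ends.

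Move~1 turns these trees into single edges attached to the main line, in any order. Move~2 puts all intermediate attachments above their levels. Attach them in the order of their labels, and call the result a \emph{standard graph}. It is determined by the cyclic order of the pinned ends at each angle. These orders do not affect positivity, so all of them are realized. Thus the correspondence in Theorem~\ref{thmB} is onto.

\subsection{Why the order at a loose angle is immaterial}

Let $c$ be loose from below, with partition $B\sqcup B'$. Assume inductively that the order at any smaller angle that is loose from below can be changed at will, with all other orders fixed.

Given a standard graph, build a second graph as follows. Take a standard branch for each of $B$ and $B'$, which is possible by \eqref{pos}. Merge the two just below $c$, and keep the given graph from there upward. At angles crossed by only one of the two branches, use the given cyclic orders. Any pinned angle crossed by both is itself loose from below. The reduction in Section~4.3 alters orders only at the latter angles. By induction, the two graphs lie in the same component.

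Now use Move~1 in reverse to raise the merge through the level $c$, leaving one chosen pinned end on one branch and the rest on the other. Then lower the merge so as to reinsert this end at any position. Such changes generate all cyclic orders at $c$. Angles that are loose from above are treated symmetrically. This proves Theorem~\ref{thmB}.

\section{Proof of Theorem \ref{thmC}}

In this section the pinned ends have distinct angles, and $P\subset S$ is a fixed set of $N$ labeled points.

The first three special points determine a coordinate on each curve. So one can choose a non-special point on each curve, depending continuously on its class in $M_{0,N}$. Evaluating $(s,x)$ there splits $\Mo$ as $\R\times\T\times\M'$. Let $\widetilde\M\to\M'$ be the pull-back of the Teichm\"uller cover of $M_{0,N}$, and let $\Gamma$ be its deck group, the pure mapping class group of $(S,P)$. By Theorem~\ref{thmA} and Step~5 of Proposition~\ref{conv}, a continuous family of marked transverse spheres gives a continuous map to $\widetilde\M$.

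Both $\widetilde\M$ and the preimage $\widetilde K$ of $K_{\hat A}$ in the universal cover of $X_N$ will be compared with a poset. The tool is the following case of \cite[Theorem A.3.1]{Lu}.
\begin{itemize}
\item[(N)] Let $X$ have weakly contractible open subsets $X_p$, indexed by a poset $\mathcal P$, with $X_q\subset X_p$ for $q\ge p$. Suppose that $\{p:\xi\in X_p\}$ is non-empty and directed for each $\xi\in X$. Then the natural maps $X\leftarrow\operatorname{hocolim}X_p\to|\mathcal P|$ are weak equivalences.
\end{itemize}

\subsection{Cuts}

A \emph{cut} $\cut$ consists of a finite set of levels in $(0,\pi)-\Theta$ and an isotopy class of systems of disjoint circles in $S-P$. The levels divide $[0,\pi]$ into intervals, and the circles divide $S$ into \emph{pieces}. Each piece $W$ is assigned one of the intervals, $I_W$. There are two requirements.
\begin{enumerate}
\item[(C1)] Each interval contains at most one point of $\Theta$. Adjacent pieces have adjacent intervals. If $i\in W$, then $\theta_i\in I_W$.
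\end{enumerate}
Each circle $\gamma$ thus has a level and a lower side. Put $\alpha_\gamma=\alpha_{Q_B}$, where $B$ is the set of special points in the component of $S-\gamma$ on that side.
\begin{enumerate}
\item[(C2)] Each $\alpha_\gamma$ is positive at the level of $\gamma$. If $W$ is not a disk with a single special point, then $\overline{I_W}\subset(0,\pi)$, and $\alpha_\gamma>0$ on $\overline{I_W}$ for each $\gamma\subset\partial W$.
\end{enumerate}
Let $\theta_W$ be the point of $\Theta$ in $I_W$ if there is one, and the midpoint of $I_W$ otherwise. Order the set $\mathcal P$ of cuts by refinement.

Let $\mathcal U_\cut\subset\widetilde\M$ be the open set of marked curves for which the levels of $\cut$ are regular values and their preimage gives $\cut$. For a given curve, any finite set of regular values outside $\Theta$ can be enlarged so as to give a cut. Indeed, add the levels $\sigma\pm\epsilon$ for $\sigma\in\Theta$. Condition (C2) then follows from Lemma~\ref{levels} when $\epsilon$ is small. So the cuts that contain a given curve form a directed set.

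The next two subsections prove that $\mathcal U_\cut$ is weakly contractible. The idea is that $\theta$ on a piece can be recovered from the conformal structure and the closed form $dx$, and that these two data can be varied freely.

\subsection{A scalar equation}

Let $\Sigma=\CP-\{p_1,\dots,p_m\}$. Near $p_j$ use the cylindrical coordinates $\varrho+i\tau=-\log(z-p_j)$ and the cylindrical metric. Let $\xi$ be a smooth, closed, $\R^2$--valued 1--form with $|\xi+Q_j\,d\tau|\to0$ at $p_j$.

Let $\hat R\colon\R\to\R^2$ be smooth, with bounded derivative and with limits at $\pm\infty$. Assume that each function $a_j=\hat R\wedge Q_j$ is non-zero at $\pm\infty$. Assume also that it either has no zero, or has a single zero, which is simple and at the origin. Call $p_j$ pinned if $a_j(0)=0$ and $a_j'(0)<0$. Consider pairs of uniformly continuous real functions $(y,u)$ on $\Sigma$ that obey
\begin{equation}\label{eq}
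{*dy}=du+\hat R(y)\wedge\xi .
\end{equation}

\begin{lemma}\label{pde}
Fix $z_0\in\Sigma$ and require that $u(z_0)=0$.
\begin{enumerate}
\item[(a)] For each $c\in\R$ there is exactly one solution with $y(z_0)=c$.
\item[(b)] At a puncture that is not pinned, $y\to-\infty$ if $a_j>0$, $y\to\infty$ if $a_j<0$, and $y\to0$ otherwise. At every puncture, the oscillation of $y+iu$ on the circles of constant $\varrho$ tends to zero.
\item[(c)] If $p_j$ is pinned, then $y\to0$ at $p_j$ for exactly one value of $c$.
\end{enumerate}
The solution in \textup{(a)} and the value in \textup{(c)} vary continuously in compact families of data for which the convergence of $\xi$ at the punctures is uniform.
\end{lemma}

\begin{proof}
Put $F=y+iu$. The equation reads $\bar\partial F=-i(\hat R(y)\wedge\xi)^{0,1}$.

\step{Step 1} For any continuous $y$, the right hand side is bounded in the cylindrical metric by a constant that does not depend on $y$. It is thus $O(|z-p_j|^{-1})$ on $\CP$, and the Cauchy transform inverts $\bar\partial$ on it. Rescaling the Cauchy integral shows that the result has a fixed modulus of continuity in the cylindrical metric. The functions with this modulus and with $y(z_0)=c$ form a compact convex set for locally uniform convergence. Schauder's theorem gives a solution, which is smooth by elliptic regularity.

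\step{Step 2} Differentiating \eqref{eq} gives $d{*dy}=dy\wedge(\hat R'(y)\wedge\xi)$, so $y$ obeys the strong maximum principle. On an end, the maximum and the minimum of $y$ over the circles are therefore eventually monotone in $\varrho$. Their difference is bounded. If their limits are finite, then a limit of translates of $y$ solves an equation of the same type on the whole cylinder and attains its maximum. It is thus constant. So in all cases $y$ has a limit $y_j\in[-\infty,\infty]$.

It follows that any limit of translates of $F$, with constants subtracted, is $-a_j(y_j)\varrho$ plus a uniformly continuous holomorphic function on the cylinder. The latter is constant. This proves the assertion about the oscillation.

Let a bar denote the average over $\tau$. Then \eqref{eq} gives
\begin{equation}\label{avg}
\frac{d\bar y}{d\varrho}=\overline{\hat R(y)\wedge\xi(\partial_\tau)}\;\longrightarrow\;-a_j(y_j).
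\end{equation}
So a finite $y_j$ is a zero of $a_j$, and $y_j=\pm\infty$ requires $\mp a_j(\pm\infty)>0$. This proves (b). At a pinned puncture, $y_j$ is $-\infty$, $0$ or $\infty$.

\step{Step 3} Let $G$ be the difference of two solutions $F$. For each real $a$,
\[
|\bar\partial(G-ia)|\le C|\operatorname{Re}G|\le C|G-ia| .
\]
If $G$ is not constant, the similarity principle says that the zeros of $G-ia$ are isolated and have positive index. Suppose that $\operatorname{Re}G$ vanishes somewhere. Then $G-ia$ has a zero in a fixed disk for all $a$ in some interval. By (b), the oscillation of $G$ on small circles about the punctures is arbitrarily small. So for some $a$ in this interval, $G-ia$ has winding number zero on all of these circles. This is a contradiction.

Thus distinct solutions $y$ are strictly ordered, which proves (a). Continuity follows from uniqueness and the compactness in Step~1.

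\step{Step 4} Let $p_j$ be pinned. By the equality in \eqref{avg} and the bound on the oscillation, there are constants $\varrho_0$ and $C_0$ with the following property: $y_j=\pm\infty$ if and only if $\pm\bar y(\varrho)>C_0$ for some $\varrho\ge\varrho_0$. Each of these two conditions is open in $c$ and in the data. One holds for $c\gg0$ and the other for $c\ll0$. So some $c$ gives $y_j=0$.

Suppose that two values do, and let $\delta>0$ be the difference of the two solutions. Then
\[
\frac{d\bar\delta}{d\varrho}=\bigl(-a_j'(0)+o(1)\bigr)\,\bar\delta .
\]
So $\bar\delta$ eventually increases, although it tends to zero. This proves (c). The openness just noted gives the continuity.
\end{proof}

\subsection{Why $\mathcal U_\cut$ is weakly contractible}

Call a piece \emph{stable} if it has at least three boundary circles and special points in total. By (C2), every other piece is a disk with one special point or an annulus with none.

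A \emph{standard cylinder} is a map $(\theta,v)\mapsto(\theta,\,x=Qv+\text{constant})$ over an interval where $\alpha_Q>0$. A \emph{block} for a stable piece $W$ is a marked transverse surface of the type of $W$ that is a standard cylinder near each boundary circle. It has the prescribed classes and boundary levels, and $\theta\in I_W$ in its interior.

Given a block for each stable piece, translate the blocks by elements of $\T$ and join them by standard cylinders. Use standard cylinders for the disks as well. The result is a transverse sphere with cut $\cut$. Up to $\T$, the only choice is a twisting angle for each of the $k$ cylinders that join two blocks. Two markings that induce the same cut and the same markings of the stable pieces differ by Dehn twists along these cylinders. So the marked spheres obtained from fixed blocks are parametrized by $\R^k$.

Consider a family in $\mathcal U_\cut$ parametrized by a sphere $S^d$, with $d\ge0$.

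\step{Step 1} On a cylinder of class $Q$ without branch points, one can slide so that $Q\wedge x$ becomes constant, equal to its mean on a chosen level circle. The cylinder is then standard. Do this on the unstable pieces, and with a smooth cut-off on thin collars in the stable ones. By Theorem~\ref{thmA}, the linear path of slidings gives a homotopy in $\mathcal U_\cut$. The family is now made of blocks.

\step{Step 2} By \eqref{J}, a pseudoholomorphic curve obeys $R\wedge dx=\kappa(\theta)\,{*d\theta}$, where $\kappa=(1+3\cos^4\theta)^{1/2}/\sin\theta$. For a stable piece $W$, choose a diffeomorphism $\rho\colon I_W\to\R$ with $\rho(\theta_W)=0$ and with $\rho'$ bounded below by a positive constant. Require that $\rho'=\kappa$ on an interval that contains $\theta_W$ and all critical values in the family. Put
\[
y=\rho(\theta),\qquad \hat R=R\circ\rho^{-1},\qquad \xi=dx .
\]

The equation $*dy=\hat R(y)\wedge\xi$ defines a conformal structure on the interior of the block. It is the original structure near the branch points and the ends, and it makes each standard collar a half-infinite cylinder. The block thus becomes a surface $\Sigma$ as in Section~5.2, and $(y,0)$ solves \eqref{eq}.

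On the collars, $\xi=-Q_j\,d\tau$. At the ends, $\xi$ converges to $-Q_j\,d\tau$ uniformly in the family, by the asymptotics built into the charts of \cite[Section 5.2]{T3}. The hypotheses on the $a_j$ follow from (C1) and (C2). All ends in $W$ have angle $\theta_W$, so at most one is pinned. This is the only place where the hypothesis of Theorem~\ref{thmC} is used.

\step{Step 3} Conversely, take any marked conformal structure on $\Sigma$ and any form $\xi$ as in Section~5.2. If there is a pinned end, take the value $c$ from Lemma~\ref{pde}(c). Otherwise take any $c$. Let $(y,u)$ be the solution. Let $x_\xi$ be a $\T$--valued primitive of $\xi$, and set
\[
\theta=\rho^{-1}(y),\qquad x=x_\xi+uV(\theta),\qquad\text{where } R\wedge V=1 .
\]

Then $dU={*dy}$ along level arcs. By the Hartman--Wintner theorem, the critical points of $y$ are modeled on $\operatorname{Re}z^m$. So (S1) holds. Lemma~\ref{pde} gives the required limits of $\theta$, and the first part of the proof of Lemma~\ref{levels} then shows that the level sets are finite graphs.

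At an end, the level arcs point alternately inward and outward, and $U$ is monotone on each. By Lemma~\ref{pde}(b), the differences between the values of $U$ on these arcs, measured on small circles, tend to zero. So $U$ has a common finite limit along them, which is (S3).

The punctured disk beyond a regular level circle near a boundary puncture contains no branch point, again by the proof of Lemma~\ref{levels}. It can therefore be made standard as in Step~1, continuously in compact families. This gives a block. The maximum principle turns locally uniform convergence of $\theta$ into uniform convergence, so the block depends continuously on the data. For the data from Step~2, it is the original block.

\step{Step 4} Deform $\xi$ linearly to $\sum_jQ_j\,d\arg(z-p_j)$. Then contract the family of conformal structures in Teichm\"uller space, and contract the parameter $c$ if it is present. Carry the gluings along by homotopy lifting. At the end the blocks are fixed, so the family factors through $\R^k$. It is thus null-homotopic in $\mathcal U_\cut$.

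Step~3 also shows that $\mathcal U_\cut$ is non-empty. Now (N) gives $\Gamma$--equivariant weak equivalences between $\widetilde\M$ and $|\mathcal P|$.

\subsection{From cuts to trees}

A multicurve is a set, possibly empty, of distinct isotopy classes of disjoint circles in $S-P$, each with at least two special points on either side. Let $\mathcal C$ be the set of multicurves with admissible dual tree, ordered by inclusion.

The universal cover of $X_N$ is Harvey's bordification of Teichm\"uller space \cite{Ha,Lo}. Its closed faces are contractible and are indexed by multicurves. Two of them meet, if at all, in the face of the union. Applying (N) to collar neighborhoods of the faces gives $\Gamma$--equivariant weak equivalences between $\widetilde K$ and $|\mathcal C|$.

Each cut $\cut$ determines a multicurve $\pi(\cut)$, whose complementary regions correspond to the stable pieces. By (C2), the angles $\theta_W$ define a flow on its dual tree. So $\pi\colon\mathcal P\to\mathcal C$ is an equivariant map of posets. By Quillen's Theorem~A \cite{Qu}, it is a homotopy equivalence if
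\[
\mathcal P_\sigma=\{\cut:\pi(\cut)\subset\sigma\}
\]
is contractible for each $\sigma\in\mathcal C$. Let $T$ be the dual tree of $\sigma$, and let $\mathcal F$ be the non-empty space of flows on $T$.

\begin{lemma}
The space $\mathcal F$ is contractible.
\end{lemma}

\begin{proof}
For an edge, divide $(0,\pi)$ into cells, these being the zeros of $\alpha_{Q_B}$ and the intervals between them. The edge condition says that $\theta_v$ and $\theta_{v'}$ lie in the same cell and obey a weak inequality that depends on the cell. So it is preserved by vertexwise maxima and minima. It also holds for constant assignments.

Fix $\theta^0\in\mathcal F$. For $\lambda\in[0,\pi]$ and $\theta\in\mathcal F$, the assignment $\max(\theta,\min(\theta^0,\lambda))$ therefore obeys the edge conditions. It obeys the leg conditions because each of its angles lies between $\theta_v$ and $\theta_v^0$. This is a homotopy from $\theta$ to $\max(\theta,\theta^0)$. Exchanging the roles of $\theta$ and $\theta^0$ gives one from $\theta^0$ to the same assignment.
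\end{proof}

Given a flow, let the angle vary monotonically along each edge, and from $\theta_v$ to $\theta_i$ along each leg. Take a finite set of levels that avoids $\Theta$ and the vertex angles. Each crossing gives a circle that is parallel to a curve of $\sigma$ or surrounds one special point. As in Section~5.1, the result is a cut once levels close to $\Theta$ are added. Let $\mathcal F_\cut$ be the open set of flows that give $\cut\in\mathcal P_\sigma$ in this way. The cuts that contain a given flow form a directed set.

Each vertex $v$ of $T$ belongs to a definite stable piece $W(v)$ of $\cut$, and $\mathcal F_\cut$ is the set of flows with $\theta_v\in I_{W(v)}$ for all $v$. For such assignments, (C1) and (C2) imply the conditions on the free legs and on the edges between different pieces. The remaining conditions are preserved when the angles in each piece are scaled toward $\theta_W$, since $\theta_W$ is the only possible point of $\Theta$ in $I_W$. Thus $\mathcal F_\cut$ is star-shaped about the flow $\theta_v=\theta_{W(v)}$. By (N), $\mathcal P_\sigma$ is contractible.

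So $\widetilde\M$ and $\widetilde K$ are joined by a chain of $\Gamma$--equivariant weak equivalences. The group $\Gamma$ acts on each of the two by covering transformations. Passing to homotopy quotients gives a weak equivalence between $\Mo$ and $\T\times K_{\hat A}$. Both have the homotopy type of CW complexes, and so Theorem~\ref{thmC} follows.

\section{A moduli space that is not aspherical}

This section proves Corollary~\ref{cor}(b). Number the ends $1,\dots,6$ in the order given there. Their 4--tuples are distinct. There are no multiple covers, since the first end has primitive class and is the only end at its angle. So $\M_{\hat A}=\Mo$.

\step{Step 1} On $[\theta_5,\theta_6]$, the function $\alpha_{(q,q')}$ is a positive multiple of $q'-mq$, where $|m|\le\frac12$. This interval lies in $\Omega_1,\dots,\Omega_4$. Let $I\subset\{1,2,3\}$. On the interval, $\alpha_{Q_B}$ is positive for $B=\{5\}\cup I$ with $I\ne\emptyset$. It is negative for $B=\{4,5\}\cup I$ with $I\neq\{1,2,3\}$. A flow must rise from $\theta_5$ to $\theta_6$ along the path between these two legs. So a tree is admissible exactly when it has an edge that splits off a set $\{5\}\cup I$ with $I\ne\emptyset$.

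\step{Step 2} Use the coordinates $p_1,p_2,p_3$ on $M_{0,6}$ obtained by setting $(p_4,p_5,p_6)=(1,0,\infty)$, and put $g=p_1p_2p_3$. Let $m_B$ be the order of $g$ along the boundary divisor labeled by $B$. It is positive exactly for the sets $\{5\}\cup I$ just found.

Choose compatible collars for the faces of $X_6$. Let $\ell_B\ge0$ be minus the logarithm of the collar coordinate, extended by zero. Then $\log|g|+\sum m_B\ell_B$ is bounded on $M_{0,6}$. The space $K_{\hat A}$ is homotopy equivalent to the subset of $M_{0,6}$ where $\ell_B>0$ for some $B$ with $m_B>0$. Multiplying these $\ell_B$ by a large factor shows that, for each $L>0$, the inclusion of $\{\sum m_B\ell_B>L\}$ in this subset is a homotopy equivalence.

The map $g$ is a fiber bundle off finitely many values \cite{Ve}. So the inclusions among the sets $\{|g|<\epsilon\}$ with small $\epsilon$ are also homotopy equivalences. Each of these two families of sets is cofinal in the other. Thus $K_{\hat A}$ is homotopy equivalent to a bundle over a circle whose fiber is the generic fiber $F$ of $g$. In particular, $\pi_2(\M_{\hat A})=\pi_2(F)$.

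\step{Step 3} The fiber $F$ is a smooth, connected, affine surface, so it has the homotopy type of a 2--complex. Take $F=g^{-1}(e^\delta)$ with $\delta\ne0$ small, and use the coordinates $z_i=\log p_i$ near $(1,1,1)$. There, $F$ is the section of the complement of the braid arrangement $\{z_i=0\}\cup\{z_i=z_j\}$ by the plane $z_1+z_2+z_3=\delta$.

This plane is generic, since it misses the origin and is parallel to none of the lines of the arrangement. By the Zariski--Lefschetz theorem, the section has the pure braid group on four strands as its fundamental group. This group injects into $\pi_1(F)$. Indeed, the map $(1,p_1,p_2,p_3)$ to the configuration space of four points in $\mathbb C$ induces an isomorphism on it.

Hence $\pi_1(F)$ contains $\Z^3$. The fundamental group of an aspherical 2--complex has cohomological dimension at most two, so $F$ is not aspherical. For a 2--complex, this means that $\pi_2(F)\ne0$. \qed

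\end{document}
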